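\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sign}{sign}

\title[Invertible knots and strong inversions]{Invertible knots, strong inversions,\\ and the concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use $L^2$-signatures to construct invertible knots which are not concordant to any strongly invertible knot. It follows that the forgetful map from the strongly invertible concordance group to the group of concordance classes fixed by reversal has cokernel $(\Z/2)^\infty$.
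\end{abstract}

\maketitle

\section{Introduction}
An oriented knot $K\subset S^3$ is \emph{invertible} if some orientation-preserving diffeomorphism of $S^3$ takes $K$ to its reverse $rK$. It is \emph{strongly invertible} if the diffeomorphism can be chosen to be an involution. Montesinos \cite{Mon} conjectured that the two notions agree. This is true for hyperbolic knots \cite{Kaw}, but Hartley \cite{Har1} and Whitten \cite{Whi} found satellite counterexamples.

The four-dimensional study of strong inversions goes back to Sakuma \cite{Sakuma}, who defined the equivariant concordance group $\mathcal{C}^{\mathrm{inv}}$. This group now has invariants coming from butterfly links \cite{BI}, the $G$-signature theorem \cite{AB}, knot Floer homology \cite{DMS} and the Blanchfield form \cite{MP}, and it is known to be non-abelian \cite{DP} and non-solvable \cite{DF}. All of this work starts from a given involution, and it shows that the forgetful map from $\mathcal{C}^{\mathrm{inv}}$ to the knot concordance group $\mathcal{C}$ has a large kernel.

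Much less is known about the image, that is, about which concordance classes contain a strongly invertible knot. The Alexander polynomial imposes no condition \cite{Sakai}. The image lies in the subgroup $\mathcal{C}^r$ of classes fixed by reversal, and Livingston \cite{Liv} showed that $\mathcal{C}^r\neq\mathcal{C}$; see also \cite{KL,Kim}. To our knowledge this was the only known restriction, which left open the possibility that Montesinos' conjecture holds up to concordance. (The corresponding question for negative amphichiral knots is raised in \cite[Question 3]{DLS}.) We show that it does not.

\begin{thm}\label{thm:main}
There are invertible knots which are not concordant to any strongly invertible knot. This remains true if we allow topological concordances in homology cobordisms, and strongly invertible knots in homology spheres.
\end{thm}

The failure is as large as it could be, and it occurs arbitrarily deep in the solvable filtration of Cochran, Orr and Teichner \cite{COT1}.

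\begin{thm}\label{thm:cokernel}
The cokernel of the forgetful map $\mathcal{C}^{\mathrm{inv}}\to\mathcal{C}^r$ is isomorphic to $(\Z/2)^\infty$. For every $n$ it contains an infinite linearly independent set represented by $(n)$-solvable invertible knots.
\end{thm}

Every knot is concordant to a hyperbolic knot \cite{Mye}. By Theorem \ref{thm:main}, an invertible knot need not be concordant to an invertible hyperbolic knot. We can also rule out all the other types of involution at once.

\begin{cor}\label{cor:involutions}
There is an invertible knot which is not topologically concordant to any knot preserved by a non-trivial smooth involution of $S^3$.
\end{cor}

Our examples use the same mechanism as Whitten's. Let $P$ be a strongly invertible knot, and let $\eta$ be an unknotted curve which the inversion rotates by half a turn. Tying any knot $J$ into the strands passing through $\eta$ gives an invertible knot. An involution inducing this symmetry would provide a square root of the meridian of $J$. But if the Alexander polynomial of $J$ has a simple negative root, then the meridian acts on a real line by a negative number, and this has no square root.

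The difficulty is to make this argument survive a concordance to a knot about which we know nothing except that it has an inversion. To do so we double the concordance along the inversion, and obtain a four-manifold $V$ with an involution. Blanchfield duality shows that certain Alexander modules inject into the homology of covers of $V$, and $L^2$-signatures force the involution to preserve them. This determines the involution well enough to produce the impossible square root.

The tools come from \cite{COT1}. Playing knots of large signature against the Cheeger--Gromov bound is an idea of Cochran and Teichner \cite{CT}. Iterated infection, and the use of Blanchfield pairings and coprime polynomials to control it, are due to Cochran, Harvey and Leidy \cite{CHL1,CHL2}; Kim \cite{Kim} used such methods to detect reversal. Coefficient groups with torsion and mod $p$ Blanchfield pairings were introduced to the subject in \cite{CO,Cha}.

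\section{The strongly invertible concordance group}

\subsection{The forgetful map}
The elements of $\mathcal{C}^{\mathrm{inv}}$ are equivariant concordance classes of directed strongly invertible knots, and the operation is equivariant connected sum \cite{Sakuma,AB}. Forgetting the involution gives a homomorphism $\mathcal{C}^{\mathrm{inv}}\to\mathcal{C}^r$, whose image consists of the classes containing a strongly invertible knot. The knot $K\#rK$ is always strongly invertible. Hence $2x=x+rx$ lies in the image for every $x\in\mathcal{C}^r$, and the cokernel is a vector space over $\F_2$.

Our obstruction applies to a weaker equivalence relation.

\begin{defi}
Two knots in oriented integer homology spheres are \emph{homology concordant} if they cobound a locally flat annulus in a topological homology cobordism. A knot in a homology sphere is \emph{strongly invertible} if it is reversed by a smooth orientation-preserving involution.
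\end{defi}

\subsection{Doubling a concordance}
We write $E_K$ for the exterior of $K$. Let
\[
Y(K)=E_K\cup (T^2\times I)\cup -E_K
\]
be the closed three-manifold in which the two boundary tori are identified by the map acting as $-1$ on first homology. We call the two copies of $E_K$ the first and second \emph{ends}.

\begin{lem}\label{lem:double}
Suppose that $K$ is homology concordant to a strongly invertible knot. Then $Y(K)$ bounds a compact oriented topological four-manifold $V$ with $H_*(V)\cong H_*(S^1)$, and $H_1(V)$ is generated by a meridian of $K$. Furthermore, $V$ has an involution $\sigma$ which has a fixed point, acts as $-1$ on $H_1(V)$, and exchanges the two ends by the identity of $E_K$.
\end{lem}
\begin{proof}
Let $W$ be the exterior of a concordance from $K$ to $K'$, and let $\iota$ be the restriction of the inversion to an invariant exterior $E_{K'}$. Both $E_K\to W$ and $E_{K'}\to W$ are homology isomorphisms. The map $\iota$ acts as $-1$ on $H_1(\partial E_{K'})$, so it has a fixed point. Let $V=W\cup_\iota -W$, glued along $E_{K'}$. Since $\iota^2=1$, exchanging the two copies of $W$ is a well defined involution, and it restricts to $\iota$ on $E_{K'}$. The homology of $V$ is given by the Mayer--Vietoris sequence.
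\end{proof}

\section{Invertible satellites}

\subsection{Infection}
\emph{Infection} by a knot $J$ along a framed curve $\eta$ in a three-manifold replaces a neighborhood of $\eta$ with $E_J$, so that the meridian of $J$ is glued to the longitude of $\eta$ and the longitude of $J$ to the meridian of $\eta$. We keep the name $\eta$ for the meridian of $J$. There is a degree one \emph{collapse map} from the new manifold to the old one which is the identity outside $E_J$. On fundamental groups its kernel is normally generated by the commutator subgroup $\pi_1(E_J)'$.

Infection along a zero-framed unlink in $S^3$ gives $S^3$ again, and so turns a knot in the complement of the unlink into a new knot. If the linking numbers with the knot vanish, then the collapse map is an isomorphism of Alexander modules, and the signature is unchanged. We write $\mathcal{A}(J)$ for the rational Alexander module and $\Bl_J$ for its Blanchfield form.

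\subsection{The pattern}
Let $B$ be a trefoil and let $C$ be the knot $5_2$. Both are strongly invertible. Let $(P,\tau)$ be an equivariant connected sum $B\#C$, and take as basepoint a fixed point of $\tau$ on the summing sphere. Then
\[
\pi_1(E_P)=\pi_B *_{\langle\mu\rangle}\pi_C ,
\]
where $\pi_B$ and $\pi_C$ are the knot groups and $\mu$ is their common meridian. The involution $\tau_*$ preserves both factors and inverts $\mu$. We write $t$ for the action of $\mu$ on Alexander modules.

The commutator subgroup $\pi_B'$ is free of rank two, and
\[
H_1(\pi_B';\F_2)=\F_2[t^{\pm1}]/(t^2+t+1)=\F_4 .
\]
Here $t$ permutes the three non-zero elements cyclically. Since $\tau_*$ conjugates $t$ to $t^{-1}$, it acts non-trivially. Choose $b\in\pi_B'$ whose class in $\F_4$ is not fixed by $\tau_*$.

The Alexander polynomial of $C$ is $\Delta_C=2t-3+2t^{-1}$, so that $H_1(\pi_C';\F_2)=0$. Let $\omega=(3+\sqrt{-7})/4$ be a root and put $k=\Q(\omega)$. Note that $|\omega|=1$ and that $\omega^j$ is not an algebraic integer for $j\neq0$. In particular $\omega^j$ is not real for $j\neq 0$. The module $\mathcal{A}(C)$ is a one-dimensional $k$-vector space on which $\tau_*$ is an antilinear involution. We can therefore identify it with $k$ so that $t$ acts as $\omega$ and $\tau_*$ acts as complex conjugation. Choose $c\in\pi_C'$ whose class $v\in k$ satisfies
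\[
v+\bar v\neq0,\qquad v\neq\bar v .
\]

\begin{lem}\label{lem:curves}
There is an unlink $\eta_1\cup\eta_2\subset S^3$, disjoint from $P$, such that $\tau$ preserves each component and its orientation, and such that in $\pi_1(E_P)$
\[
\eta_1=c\,\tau_*(c),\qquad \eta_2=c\,b\,\tau_*(c)\,\tau_*(b).
\]
\end{lem}
\begin{proof}
Let $\bar A$ and $\bar P$ be the images of the axis and of $P$ in $S^3/\tau\cong S^3$. The orbifold fundamental group of $E_P/\tau$ is $\pi_1(E_P)\rtimes\langle\tau\rangle$. Start with two parallel meridians of $\bar A$, each representing $\tau$. A finger move through the arc $\bar P$ is an isotopy in $S^3\setminus \bar A$, and it multiplies the class of a curve by any chosen conjugate of $\mu^{\pm1}$. These conjugates generate $\pi_1(E_P)$, so after finitely many finger moves the curves represent $c\tau$ and $cb\tau$. Their preimage in $S^3$ is isotopic to the preimage of two parallel meridians, which is an unlink. Each component double covers its image, so the components represent $(c\tau)^2$ and $(cb\tau)^2$.
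\end{proof}

\begin{lem}\label{lem:invertible}
For any knots $J_1$ and $J_2$, the knot obtained by infecting $P$ by $J_i$ along $\eta_i$ is invertible.
\end{lem}
\begin{proof}
The involution $\tau$ preserves the oriented meridian and longitude of $\eta_i$, so it is isotopic to the identity on the boundary of an invariant neighborhood. After an isotopy in a collar, it extends over $E_{J_i}$ by the identity.
\end{proof}

\subsection{The companions}\label{sec:companions}
Let
\[
p(s)=s^2+s-3 .
\]
This polynomial is irreducible over $\Q$ and coprime to $p(s^{-1})$, and it has real roots $r_-<0<r_+$. Since $p(1)=-1$, there is a ribbon knot $R$ with Alexander polynomial $p(s)p(s^{-1})$ \cite{Ter}. Then
\[
\mathcal{A}(R)=\Q[s^{\pm1}]/p(s)\ \oplus\ \Q[s^{\pm1}]/p(s^{-1}).
\]
Choose curves $\alpha,\beta\in\pi_1(E_R)'$ generating the first and second summand. After crossing changes we may assume that $\alpha\cup\beta$ is an unlink in $S^3$.

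Let $R(J',J'')$ be the result of infecting $R$ by $J'$ along $\alpha$ and by $J''$ along $\beta$. Any knot $J$ of this form has the same Alexander module as $R$, with generators $\alpha$ and $\beta$. The value $\Bl_J(\alpha,\alpha)$ is annihilated by both $p(s)$ and $p(s^{-1})$, so it is zero. Since $\Bl_J$ is non-singular,
\begin{equation}\label{eq:pairing}
\Bl_J(\alpha,\beta)=\frac{f(s)}{p(s)}\quad\text{for some } f\in\Q[s^{\pm1}] \text{ not divisible by } p .
\end{equation}

Put $R^0(T)=T$ and $R^{d+1}(T)=R(R^d(T),R^d(T))$. Given $n\geq0$ and knots $T_1,\dots,T_4$, let
\[
J_1=R(R^n(T_1),R^n(T_2)),\qquad J_2=R(R^n(T_3),R^n(T_4)),
\]
and let $K=K_n(T_1,\dots,T_4)$ be the invertible knot of Lemma \ref{lem:invertible}. (For Theorem \ref{thm:main} it is enough to take $n=0$.) We write $\rho_0(T)$ for the integral of the Levine--Tristram signature function of $T$ over the circle of length one.

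\begin{thm}\label{thm:technical}
For every knot $L$ and every $n\geq 0$ there is a constant $\kappa\geq 0$ with the following property. If
\begin{equation}\label{eq:weights}
\rho_0(T_j)>\kappa+2^n\sum_{i<j}\rho_0(T_i)\qquad\text{for } j=1,\dots,4,
\end{equation}
then $K_n(T_1,\dots,T_4)\#L$ is not homology concordant to a strongly invertible knot.
\end{thm}

The proof occupies the next three sections.

\section{Blanchfield pairings and $L^2$-signatures}

In this section $V$ is a four-manifold as in Lemma \ref{lem:double}, with $Y=\partial V$ and $G=\pi_1(V)$. For a normal subgroup $N\subset G$ we identify $H_1(V;\Q[G/N])$ with $H_1(N;\Q)$, regarded as a left module by conjugation.

\subsection{Admissible quotients}
Since $V$ is a homology circle, the Milnor exact sequence shows that $t-1$ acts surjectively on the finitely generated modules $H_i(V;\F_2[t^{\pm1}])$ for $i\geq1$. These modules are therefore finite. Let
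\[
Q=H_1(G';\F_2),\qquad N_1=\ker(G'\to Q),\qquad \Gamma_1=G/N_1=Q\rtimes\langle t\rangle ,
\]
where $t$ is the image of a meridian in the first end. We write $Q$ multiplicatively. Fix $m\geq1$ such that $t^m$ is central in $\Gamma_1$. Since $t-1$ is invertible on $Q$, every element of $Qt^{-1}$ is conjugate to $t^{-1}$.

Recall that a group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. The rational group ring of a PTFA group $\Pi$ is an Ore domain \cite{COT1}. By a theorem of Strebel \cite{Str}, a map of free $\Q\Pi$-modules is injective if it becomes injective after applying $\Q\otimes_{\Q\Pi}-$.

\begin{defi}
A quotient $\Gamma=G/N$ is \emph{admissible} if $N\subset N_1$ and $N_1/N$ is PTFA.
\end{defi}

For admissible $\Gamma$, the preimage $\Gamma^\circ\subset\Gamma$ of $\langle t^m\rangle$ is a normal PTFA subgroup of finite index. Let $\K\supset\Q\Gamma$ be the Ore localization of $\Q\Gamma$ at the non-zero elements of $\Q\Gamma^\circ$. If $s\in\Gamma$ has infinite order then $\Q(s)\subset\K$, since every non-zero polynomial in $s$ divides a non-zero polynomial in a power of $s$ lying in $\Gamma^\circ$.

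\begin{lem}\label{lem:acyclic}
The vector space $H_1(N_1;\Q)$ is finite-dimensional, and $H_*(V;\K)=H_*(Y;\K)=0$ for every admissible $\Gamma$.
\end{lem}
\begin{proof}
The cover of $V$ with group $N_1$ is obtained from the infinite cyclic cover by a sequence of double covers. By the Gysin sequence its mod $2$ homology is finite. It is the infinite cyclic cover of the finite cover $V^\circ\to V$ corresponding to $\langle t^m\rangle\subset\Gamma_1$, so $H_*(V^\circ;\F_2(t^m))=0$. Reduction mod $2$ cannot increase the rank of a matrix, and hence $H_*(V^\circ;\Q(t^m))=0$. This gives the first claim.

Now apply Strebel's theorem to $\Pi=N_1/N$. It shows that a square matrix over $\Q\Gamma^\circ$ whose image over $\Q[t^{\pm m}]$ is non-singular is injective, and so invertible over the skew field of fractions of $\Q\Gamma^\circ$. The ranks of the boundary maps of $V^\circ$ over this skew field are thus at least their ranks over $\Q(t^m)$. Therefore $H_*(V;\K)=0$. The claim for $Y$ follows from Poincar\'e duality and the exact sequence of the pair.
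\end{proof}

\subsection{Blanchfield pairings}
Let $\Lambda=\Q\Gamma$ with $\Gamma$ admissible and $\K$ as above, or let $\Lambda=\F_2[t^{\pm1}]$ and $\K=\F_2(t)$. A bar denotes the involution induced by $g\mapsto g^{-1}$. Since $Y$ is $\K$-acyclic there is a pairing
\[
\Bl:H_1(Y;\Lambda)\times H_1(Y;\Lambda)\to\K/\Lambda,\qquad \Bl(ax,a'x')=a\Bl(x,x')\,\overline{a'} .
\]
It is defined by evaluating on $x'$ the unique class in $H^1(Y;\K/\Lambda)$ whose Bockstein is Poincar\'e dual to $x$. Equivalently, it is the equivariant intersection number of $x'$ with a $\K$-chain bounded by $x$. The following properties are standard; compare \cite{COT1,Lei,CHL1}.

\begin{lem}\label{lem:blanchfield}
\leavevmode
\begin{enumerate}
\item If $x$ and $x'$ both map to zero in $H_1(V;\Lambda)$, then $\Bl(x,x')=0$.
\item Let $F:Y\to Y_0$ be a degree one map through which the coefficient system factors. If $F$ is an isomorphism on $H_*(-;\Lambda)$, then it preserves the pairings.
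\item Let $E_J$ be a knot exterior in $Y$ or in $Y_0$. Suppose that the coefficient system kills $\pi_1(E_J)'$ and sends the meridian to an element $s$ of infinite order. Then $H_1(E_J;\Lambda)$ is induced from the Alexander module of $J$ (taken mod $2$ if $\Lambda=\F_2[t^{\pm1}]$), and
\[
\Bl(a\otimes x,a'\otimes x')=a\Bl_J(x,x')\,\overline{a'},
\]
where $\Bl_J(x,x')$ is regarded as a rational function of $s$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), write $x$ as the boundary of a class in $H_2(V,Y;\Lambda)$. Since $V$ is $\K$-acyclic, the Poincar\'e dual of this class is the Bockstein of a class in $H^1(V;\K/\Lambda)$. The restriction of the latter to $Y$ computes $\Bl(x,-)$, and it vanishes on $x'$. Part (2) is the naturality of cap products, Bocksteins and evaluation. For (3), the cover of $E_J$ is a disjoint union of copies of its infinite cyclic cover, and the $\K$-chain bounded by $x$ can be chosen in one of these.
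\end{proof}

\subsection{Signatures}
To a closed oriented three-manifold $Z$ and a homomorphism $\psi:\pi_1(Z)\to\Gamma$ one associates the von Neumann invariant $\rho(Z,\psi)\in\R$. We use three of its properties; see \cite{COT1,COT2,CO,CG}.
\begin{itemize}
\item If $Z=\partial X$ for a compact oriented topological four-manifold $X$ over which $\psi$ extends, then $\rho(Z,\psi)=\sign^{(2)}_\Gamma(X)-\sign(X)$.
\item For the zero-surgery on a knot $T$, the invariant is $\rho_0(T)$ if $\psi$ has infinite cyclic image, and $0$ if $\psi$ is trivial.
\item (Cheeger--Gromov.) For fixed $Z$, the numbers $|\rho(Z,\psi)|$ are bounded independently of $\Gamma$ and $\psi$.
\end{itemize}

The next two lemmas are instances of results in \cite{CO} and \cite{COT2,CHL1} respectively. We include the short proofs.

\begin{lem}\label{lem:vanishing}
If $\Gamma$ is admissible and $\psi:\pi_1(Y)\to G\to\Gamma$ is the induced map, then $\rho(Y,\psi)=0$.
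\end{lem}
\begin{proof}
For a PTFA group the $L^2$-Betti numbers are the ranks of homology over the skew field of fractions \cite{COT1}. By Lemma \ref{lem:acyclic} they vanish for $V^\circ$ and $\Gamma^\circ$, and hence for $V$ and $\Gamma$. So $\sign^{(2)}_\Gamma(V)=0$. Also $\sign(V)=0$ because $H_2(V)=0$.
\end{proof}

\begin{lem}\label{lem:infection}
Let $Z$ be obtained from $Z_*$ by infection by $T$ along $\zeta$. Suppose that $\psi:\pi_1(Z)\to\Gamma$ maps $\pi_1(E_T)$ into a torsion-free abelian subgroup, and let $\psi_*$ be the induced homomorphism on $\pi_1(Z_*)$. Then $\rho(Z,\psi)-\rho(Z_*,\psi_*)$ equals $\rho_0(T)$ if $\psi(\zeta)\neq1$, and equals $0$ otherwise.
\end{lem}
\begin{proof}
Glue $Z_*\times I$ to $S^3_0(T)\times I$ by identifying a neighborhood of $\zeta$ with the surgery solid torus. This gives a cobordism $X$ from $Z_*\sqcup S^3_0(T)$ to $Z$ over which $\psi$ extends. The first homology of the solid torus injects into that of $S^3_0(T)$, both with ordinary and with $L^2$ coefficients. Indeed, it vanishes in the $L^2$ case when $\psi(\zeta)\neq 1$, and otherwise the coefficients are untwisted on $S^3_0(T)$. By the Mayer--Vietoris sequence the second homology of $X$ comes from the boundary, so both signatures of $X$ vanish.
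\end{proof}

\section{Lifting the involution to covers}

Fix $L$ and $n$. Let $K_*$ be the knot $K_n(T_1,\dots,T_4)$ in which every $T_j$ is the unknot, and let $\kappa$ be a Cheeger--Gromov bound for $Y(K_*\#L)$. Assume that \eqref{eq:weights} holds, and suppose for a contradiction that $K\#L$ is homology concordant to a strongly invertible knot.

Let $V$ and $\sigma$ be given by Lemma \ref{lem:double}, with $Y=\partial V=Y(K\#L)$. We base $G=\pi_1(V)$ at a fixed point of $\sigma$ and form
\[
\widehat G=G\rtimes\langle\sigma\rangle,\qquad \widehat\Gamma_1=\widehat G/N_1 .
\]
We call the elements of $\widehat G\setminus G$, and their images in quotients of $\widehat G$, \emph{reversing}. A reversing element of $\widehat\Gamma_1$ conjugates $t$ into $Qt^{-1}$, and therefore it conjugates $t^m$ to $t^{-m}$. Curves in the first end are regarded as elements of $G$ by means of fixed base paths. The corresponding curves in the second end are their conjugates by $\sigma$.

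Let $F:Y\to Y_0$ be the map which collapses $E_{J_1}$ and $E_{J_2}$ in the first end. Then $Y_0$ contains $E_P$, and so it contains $E_B$ and $E_C$.

\subsection{The mod 2 cover}
The curves $\eta_i$ are null-homologous, so $\pi_1(E_{J_i})$ maps into the abelian subgroup $Q\subset\Gamma_1$. Hence $\pi_1(Y)\to\Gamma_1$ factors through $F$. We take $t$ to be the image of $\mu$. The group $\pi_C'$ dies in $\Gamma_1$, because $H_1(\pi_C';\F_2)=0$.

\begin{lem}\label{lem:mod2}
The map $\F_4=H_1(\pi_B';\F_2)\to Q$ is injective.
\end{lem}
\begin{proof}
Take $\Lambda=\F_2[t^{\pm1}]$. The coefficients are untwisted on $E_{J_i}$, so $F$ is an isomorphism on $H_*(-;\Lambda)$. The module $\F_4$ is simple, so a map out of it which is not injective is zero. In that case Lemma \ref{lem:blanchfield} would show that the mod $2$ Blanchfield form of $B$ vanishes. But this form is non-singular.
\end{proof}

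We also write $b$ for the image of $b$ in $Q$, and we let $z\in Q$ be the image of $b\,\tau_*(b)$. By the choice of $b$ the elements $1,z,b,zb$ are distinct, and
\begin{equation}\label{eq:orbit}
\{b,zb\}=\{tzt^{-1},\,t^{-1}zt\}.
\end{equation}
The image of $\eta_1$ in $\Gamma_1$ is trivial, and the image of $\eta_2$ is $z$.

\subsection{The homology of the mod 2 cover}
Each component of the preimage of $E_{J_i}$ in the $\Gamma_1$-cover is either $E_{J_i}$ or its double cover. Both are rational homology circles, since $\Delta_{J_i}(-1)\neq0$. It follows that $F$ is an isomorphism on $H_*(-;\Q\Gamma_1)$. We obtain a map to $H_1(V;\Q\Gamma_1)=H_1(N_1;\Q)$ from the module
\[
M=H_1(E_C;\Q\Gamma_1)=\bigoplus_{q\in Q}q\otimes k ,
\]
on which $\Gamma_1$ acts by
\[
q'\cdot(q\otimes w)=q'q\otimes w,\qquad t\cdot(q\otimes w)=tqt^{-1}\otimes\omega w .
\]

\begin{lem}\label{lem:injective}
The map $M\to H_1(N_1;\Q)$ is injective.
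\end{lem}
\begin{proof}
The elements $qt^i$ with $q\in Q$ and $0\leq i<m$ form a basis of $\Q\Gamma_1$ over $\Q[t^{\pm m}]$, and of $\K$ over $\Q(t^m)$. Let
\[
\varepsilon:\K/\Q\Gamma_1\to\Q(t^m)/\Q[t^{\pm m}]
\]
be the coefficient of $1$. For $\varphi\in\Q(t)$, the value $\varepsilon(q\varphi q'^{-1})$ is $\varepsilon(\varphi)$ if $q=q'$, and is zero otherwise. So for $x=\sum_q q\otimes w_q$, Lemma \ref{lem:blanchfield}(2) and (3) give
\[
\varepsilon\Bl(x,x)=\sum_q\varepsilon\Bl_C(w_q,w_q)=\varepsilon\Bl_C\Big(\sum_q|w_q|^2,\,1\Big).
\]
The map $w\mapsto\varepsilon\Bl_C(w,1)$ is $\Q[t^{\pm m}]$-linear. It is non-zero, since its values on the elements $\omega^{-i}$ are the coefficients of $\Bl_C(1,1)\neq0$. Since $k=\Q(\omega^m)$ is a simple $\Q[t^{\pm m}]$-module, the map is injective. Thus $\Bl(x,x)\neq0$ for $x\neq0$, and Lemma \ref{lem:blanchfield}(1) applies.
\end{proof}

Decompose $H_1(N_1;\Q)$ into primary summands for the action of $t^m$, and let $\HH$ be the summand with eigenvalues $\omega^{\pm m}$. It contains $M$. Every element of $\widehat\Gamma_1$ conjugates $t^m$ to $t^{\pm m}$, so the projection to $\HH$ is $\widehat\Gamma_1$-equivariant. Put
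\[
N_2=\ker(N_1\to\HH),\qquad H=N_1/N_2\subset\HH,\qquad \Gamma=G/N_2,\qquad\widehat\Gamma=\widehat G/N_2 .
\]
The group $H$ is torsion-free abelian, so $\Gamma$ is admissible. We write $g\cdot h$ for the action of $g\in\widehat\Gamma$ on $h\in \HH$. On $H$ this action is conjugation.

\begin{lem}\label{lem:classes}
The groups $\pi_1(E_{J_i})'$ map into $N_2$. In $\Gamma$ we have $\eta_1=u$ and $\eta_2^2=e$, where $u,e\in H\cap M$ are the elements
\[
u=1\otimes(v+\bar v),\qquad e=1\otimes v+z\otimes v+b\otimes\bar v+zb\otimes\bar v .
\]
\end{lem}
\begin{proof}
The rational homology of $E_{J_i}$, or of its double cover, is detected by the linking number with $J_i$. So $\pi_1(E_{J_i})'$ maps to zero in $H_1(N_1;\Q)$. In particular $\pi_1(Y)\to\Gamma$ factors through $F$, and we may compute in $\pi_1(E_P)$.

The kernel of $\pi_B'\to\F_4$ is a finitely generated free group. Hence $\mu^m$ acts on its first homology by an integer matrix, whose eigenvalues are algebraic integers. This kernel therefore maps to zero in $\HH$, and the image of $\pi_B'$ in $\Gamma$ is a copy of $\F_4$. The elements $c$ and $\tau_*(c)$ map to $1\otimes v$ and $1\otimes\bar v$. The formula for $\eta_1$ now follows from Lemma \ref{lem:curves}. Finally,
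\[
\eta_2=c\,\big(b\,\tau_*(c)\,b^{-1}\big)\,\big(b\,\tau_*(b)\big)
\]
is the product of $h=1\otimes v+b\otimes\bar v$ with an element of order two lying over $z$. So $\eta_2^2=h+z\cdot h=e$.
\end{proof}

\subsection{Invariant submodules}
The group $\widehat\Gamma$ acts by conjugation on
\[
\NN=H_1(N_2;\Q)=H_1(V;\Q\Gamma).
\]
Let $\alpha_i$ and $\beta_i$ be the curves $\alpha$ and $\beta$ in the copy of $E_{J_i}$ in the first end. By Lemma \ref{lem:classes} they define elements of $\NN$, and
\begin{equation}\label{eq:annihilate}
p(\eta_i)\,\alpha_i=0,\qquad p(\eta_i^{-1})\,\beta_i=0 .
\end{equation}
We list these curves as $(\xi_1,\dots,\xi_4)=(\alpha_1,\beta_1,\alpha_2,\beta_2)$, so that the knot tied along $\xi_j$ is $R^n(T_j)$. The next proposition is the only place where we use signatures.

\begin{prop}\label{prop:invariant}
Each $\xi\in\{\xi_1,\dots,\xi_4\}$ satisfies a relation $\xi=\sum_l\lambda_l\,g_l\,\xi$ in $\NN$, where the sum is finite, $\lambda_l\in\Q$, and the $g_l\in\widehat\Gamma$ are reversing.
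\end{prop}
\begin{proof}
Let $\mathcal{T}\subset\NN$ be the $\Q\Gamma$-submodule generated by $\sigma\xi$. We must show that $\xi\in\mathcal{T}$. Define
\[
N_3=\ker(N_2\to\NN/\mathcal{T}),\qquad N_{i+1}=\ker\big(N_i\to H_1(N_i;\Q)\big)\quad\text{for } i\geq3 .
\]
All the quotients $G/N_i$ are admissible.

Say that the copies of the $\xi_j$ in the two ends have \emph{depth} $0$. A curve $\zeta$ of depth $d$ is the meridian of a copy $E_\zeta$ of the exterior of $R^{n-d}(T_j)$. If $d<n$, then the curves $\alpha$ and $\beta$ in $E_\zeta$ are the \emph{children} of $\zeta$, and they have depth $d+1$. The group $\pi_1(E_\zeta)$ is normally generated by $\zeta$, and the children lie in its commutator subgroup. Since $N_2$ is normal in $\widehat G$, it contains the curves of depth $0$ in both ends. By induction, $\pi_1(E_\zeta)$ maps into $N_{2+d}$. In the same way, if $\zeta\in N_{3+d}$ then both of its children lie in $N_{4+d}$.

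Conversely, suppose that $d<n$ and $\zeta\notin N_{3+d}$. In $G/N_{3+d}$ the group $\pi_1(E_\zeta)$ has abelian image, and $\zeta$ has infinite order. By \eqref{eq:pairing} and Lemma \ref{lem:blanchfield}(3), the children of $\zeta$ pair to $\pm f(\zeta)/p(\zeta)$. This does not lie in the group ring, as one sees by projecting onto $\Q[\zeta^{\pm1}]$. By Lemma \ref{lem:blanchfield}(1), one of the children is non-zero in $H_1(N_{3+d};\Q)$. That is, it does not lie in $N_{4+d}$.

Let $\psi:\pi_1(Y)\to G/N_{3+n}$ be the induced map. Let $\nu_j$ be the number of descendants of $\xi_j$ of depth $n$ which are not killed by $\psi$, and let $\nu_j'$ be the corresponding number in the second end. Both lie between $0$ and $2^n$. We have shown that $\nu_j=0$ if and only if $\xi_j\in\mathcal{T}$, and that $\nu_j'=0$ if and only if $\sigma\xi_j\in\mathcal{T}$.

Now $Y$ is obtained from $Y_*=Y(K_*\#L)$ by infection along the curves of depth $n$. The group of each inserted knot exterior maps into the torsion-free abelian group $N_{2+n}/N_{3+n}$, and the second end has the opposite orientation. Lemmas \ref{lem:vanishing} and \ref{lem:infection} give
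\[
0=\rho(Y,\psi)=\rho(Y_*,\psi_*)+\sum_{j=1}^4(\nu_j-\nu_j')\,\rho_0(T_j).
\]
We have $|\rho(Y_*,\psi_*)|\leq\kappa$. If $\nu_j\neq\nu_j'$ for some $j$, then the largest such $j$ contradicts \eqref{eq:weights}. So $\nu_j=\nu_j'$ for all $j$. Since $\sigma\xi\in\mathcal{T}$, we conclude that $\xi\in\mathcal{T}$.
\end{proof}

\section{Computation of the obstruction}

Inside the commutative ring $\Q H$ we write the group $H$ multiplicatively. A homomorphism $\theta$ from a group to $\R^\times$ is extended linearly to the rational group ring. Let
\[
\widetilde p(s)=s^2-7s+9=(s-r_-^2)(s-r_+^2),\qquad\text{so that}\qquad \widetilde p(s^2)=p(s)p(-s).
\]

\subsection{Annihilators}
Blanchfield duality limits the elements of $\Q H$ which can annihilate $\alpha_i$ and $\beta_i$.

\begin{lem}\label{lem:survival}
Let $\eta=\eta_i$, and let $H_\eta\subset\Gamma$ be the subgroup generated by $H$ and $\eta$. Let $\theta:H_\eta\to\R^\times$ be a homomorphism such that $r=\theta(\eta)$ is a root of $p$. If $d,d'\in\Q H$ satisfy $d\,\alpha_i=d'\beta_i=0$ in $\NN$, then $\theta(d)\,\theta(\overline{d'})=0$.
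\end{lem}
\begin{proof}
By Lemma \ref{lem:classes} the element $\eta$ has infinite order and $\eta^2\in H$. So \eqref{eq:pairing} and Lemma \ref{lem:blanchfield} give
\[
d\,f(\eta)\,p(\eta)^{-1}\,\overline{d'}\in\Q\Gamma .
\]
The element $\widetilde p(\eta^2)=p(\eta)p(-\eta)$ of $\Q H$ commutes with $d$. Multiplying by it we get
\[
d\,f(\eta)\,p(-\eta)\,\overline{d'}=\widetilde p(\eta^2)\,a
\]
for some $a\in\Q\Gamma$. After projecting onto $\Q H_\eta$ we may take $a\in\Q H_\eta$. Applying $\theta$ gives $\theta(d)f(r)p(-r)\theta(\overline{d'})=0$. Here $f(r)\neq0$ since $p$ is irreducible and does not divide $f$, and $p(-r)=-2r\neq0$.
\end{proof}

\subsection{The first curve}
We use $\eta_1$ to determine how reversing elements act on $M$.

\begin{lem}\label{lem:first}
Some reversing element $y\in\widehat\Gamma_1$ fixes $u$.
\end{lem}
\begin{proof}
Suppose not. Let $g_l$ run over the reversing elements in the relations for $\alpha_1$ and $\beta_1$ given by Proposition \ref{prop:invariant}. By \eqref{eq:annihilate}, $g_l\alpha_1$ is annihilated by $p(g_l\cdot u)$ and $g_l\beta_1$ is annihilated by $\overline{p(g_l\cdot u)}$. Hence
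\[
d=\prod_l p(g_l\cdot u)\in\Q H
\]
satisfies $d\,\alpha_1=\bar d\,\beta_1=0$. Since $u\neq0$ and $g_l\cdot u\neq u$, there is a linear map $\ell:\HH\to\Q$ with $\ell(u)=1$ and $\ell(g_l\cdot u)\neq1$ for all $l$. Define $\theta(h)=r_+^{\ell(h)}$ on $H=H_{\eta_1}$. Then $\theta(\eta_1)=r_+$. As $r_+\neq1$ is the only positive root of $p$, we have $\theta(d)\neq0$. This contradicts Lemma \ref{lem:survival}.
\end{proof}

Give $M$ the $\Q$-valued inner product
\[
\Big\langle\sum_q q\otimes w_q,\ \sum_q q\otimes w_q'\Big\rangle=\sum_q\operatorname{Re}\big(w_q\overline{w_q'}\big).
\]

\begin{lem}\label{lem:stabilizer}
The group $\widehat\Gamma_1$ preserves $M$ and acts on it by isometries. The stabilizer of $e$ in $\Gamma_1$ is $\{1,z\}$, and every reversing $x\in\widehat\Gamma_1$ which fixes $e$ satisfies $x^2=z$.
\end{lem}
\begin{proof}
Let $y$ be as in Lemma \ref{lem:first}, and write $yty^{-1}=qt^{-1}$ with $q\in Q$. Applying $y$ to the relation $(2t-3+2t^{-1})u=0$ gives
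\[
(2qt^{-1}-3+2tq^{-1})\,u=0 .
\]
The three terms lie in the summands of $M$ indexed by $q$, $1$ and $tq^{-1}t^{-1}$. Since $u\neq 0$, this forces $q=1$. So $y$ inverts $t$ and fixes the vector $u$, whose coefficient is real. It follows that
\[
y\cdot(q\otimes w)=yqy^{-1}\otimes\bar w\qquad\text{for all } q\in Q,\ w\in k .
\]
Since $|\omega|=1$, this proves the first claim. The stabilizer of $u$ in $\Gamma_1$ is trivial, so we also have $y^2=1$.

The sum of the coefficients of $e$ is the non-zero real number $2(v+\bar v)$. Both $qt^j$ and $qt^jy$ multiply this sum by $\omega^j$, so they can fix $e$ only if $j=0$. Since $v\neq\bar v$, the only elements of $Q$ which fix $e$ are $1$ and $z$.

Now suppose that $x=qy$ fixes $e$. It conjugates the coefficients, so it carries the two summands with coefficient $v$ to the two summands with coefficient $\bar v$. That is,
\[
\{q,\ q\,yzy^{-1}\}=\{b,\ zb\}.
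\]
Hence $q\in\{b,zb\}$ and $yzy^{-1}=z$. Since $y$ fixes $z$ and inverts $t$, it exchanges $b$ and $zb$ by \eqref{eq:orbit}. Therefore $x^2=q\,(yqy^{-1})\,y^2=z$.
\end{proof}

\subsection{The second curve}
By Lemma \ref{lem:stabilizer}, a reversing element which fixes $e$ is a square root of $\eta_2$ modulo $H$. We now play this against the negative root of $p$.

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Write $\eta$, $\alpha$ and $\beta$ for $\eta_2$, $\alpha_2$ and $\beta_2$. The stabilizer $S$ of $e$ in $\widehat\Gamma_1$ is finite by Lemma \ref{lem:stabilizer}. The functional $\langle-,e\rangle/\langle e,e\rangle$ on $M$ is $S$-invariant. Extend it to $\HH$ and average, to get an $S$-invariant extension $\ell:\HH\to\Q$. Define
\[
\theta(h)=|r_-|^{2\ell(h)}>0\qquad\text{for } h\in H .
\]
This character is invariant under $z$, and $\theta(\eta^2)=\theta(e)=r_-^2$. It therefore extends to $H_\eta$ with $\theta(\eta)=r_-$.

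We first claim that for $g\in\widehat\Gamma$,
\begin{equation}\label{eq:separate}
g\cdot e\neq e\quad\Longrightarrow\quad\theta\big(\widetilde p(g\cdot e)\big)\neq0 .
\end{equation}
The vectors $g\cdot e$ and $e$ lie in $M$ and have the same length. If they are distinct then $\ell(g\cdot e)\neq1$, so $\theta(g\cdot e)\neq r_-^2$. Also $\theta(g\cdot e)\neq r_+^2$, because $r_+$ is not a rational power of $|r_-|$. Indeed both numbers have norm $\pm3$ in $\Q(\sqrt{13})$, so the exponent would have to be $1$, whereas $r_+\neq|r_-|$. This proves \eqref{eq:separate}.

Next we construct $d\in\Q H$ with $d\,\alpha=0$ and $\theta(d)\neq0$. Write $\alpha=\sum_l\lambda_lg_l\alpha$ as in Proposition \ref{prop:invariant}. By \eqref{eq:annihilate} we have $\widetilde p(e)\alpha=0$, so $\widetilde p(g_l\cdot e)$ annihilates $g_l\alpha$. Let $a\in\Q H$ be the product of the elements $\widetilde p(g_l\cdot e)$ over those $l$ with $g_l\cdot e\neq e$. Then $\theta(a)\neq0$ by \eqref{eq:separate}, and
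\[
a\,\alpha=a\sum_{g_l\cdot e=e}\lambda_l\,g_l\,\alpha .
\]
If the sum is empty, take $d=a$.

Otherwise choose a reversing $x\in\widehat\Gamma$ which fixes $e$. By Lemma \ref{lem:stabilizer} we have $x^2=h\eta$ for some $h\in H$, and every $g_l$ in the sum lies in $Hx\cup Hx\eta$. The relation $p(\eta)\alpha=0$ says that
\[
\eta\,\alpha=(3-e)\,\alpha .
\]
So every term of the sum lies in $\Q H\cdot x\alpha$, and
\[
a\,\alpha=a'\,x\alpha\qquad\text{for some } a'\in\Q H .
\]
Apply $x$ to this equation, writing $a^x=xax^{-1}$. We get
\[
a^x\,x\alpha=a'^{\,x}\,x^2\alpha=a'^{\,x}\,h\,(3-e)\,\alpha .
\]
Eliminating $x\alpha$ from the last two equations shows that $\alpha$ is annihilated by
\[
d=a\,a^x-a'\,a'^{\,x}\,h\,(3-e).
\]
The character $\theta$ is $x$-invariant and positive on $H$, and $\theta(3-e)=3-r_-^2=r_-<0$. Hence
\[
\theta(d)=\theta(a)^2-r_-\,\theta(a')^2\,\theta(h)\ \geq\ \theta(a)^2>0 .
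\]

Since $p(\eta^{-1})\beta=0$, the same construction applies with $\alpha,\eta,e,\theta$ replaced by $\beta,\eta^{-1},e^{-1},\theta^{-1}$. It gives $d'\in\Q H$ with $d'\beta=0$ and $\theta(\overline{d'})=\theta^{-1}(d')\neq0$. The pair $d,d'$ contradicts Lemma \ref{lem:survival}.
\end{proof}

\section{Applications}

\subsection{The cokernel of the forgetful map}
The invariant $\rho_0$ is additive, changes sign under mirroring, and is non-zero on the trefoil. So for any $\kappa$ we can satisfy \eqref{eq:weights} by taking each $T_j$ to be a connected sum of an even number of trefoils. These knots have Arf invariant zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:technical} with $L$ the unknot. The resulting knots are invertible by Lemma \ref{lem:invertible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cokernel}]
A knot with Arf invariant zero is $(0)$-solvable \cite{COT1}. If a slice knot is infected by $(d)$-solvable knots along an unlink whose components lie in the commutator subgroup, then the result is $(d+1)$-solvable \cite{COT2,CHL1,CHL2}. Hence $J_1$ and $J_2$ are $(n+1)$-solvable. The knot
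\[
K_n(T_1,\dots,T_4)\#-P
\]
is obtained by infecting the slice knot $P\#-P$ by $J_1$ and $J_2$, so it is $(n)$-solvable. It is also invertible, since both summands are.

We choose knots $K^{(1)},K^{(2)},\dots$ of this form inductively. Suppose that the first $j-1$ have been chosen. Apply Theorem \ref{thm:technical} to each of the finitely many knots $L=-P\#L'$, where $L'$ is the sum of a subset of $\{K^{(1)},\dots,K^{(j-1)}\}$, and define $K^{(j)}$ using the largest of the resulting constants. Then no sum of a non-empty finite set of the $K^{(j)}$ is concordant to a strongly invertible knot. So these knots are linearly independent in the cokernel, which is a countable vector space over $\F_2$.
\end{proof}

\subsection{Other involutions}
Classical obstructions dispose of the remaining types of involution.

\begin{proof}[Proof of Corollary \ref{cor:involutions}]
Apply Theorem \ref{thm:technical} with $L=T(2,9)$. The knot $K\#L$ is invertible, it has non-zero signature, and its Alexander polynomial is $\Phi_6^2\,\Phi_{18}\,\Delta_C$, where $\Phi_j$ is the $j$th cyclotomic polynomial. Suppose that it is topologically concordant to a knot $K'$ preserved by a non-trivial involution.

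The signature of $K'$ is non-zero. So the involution preserves the orientation of $S^3$, and by the Smith conjecture it does not fix $K'$ pointwise. It is not a strong inversion, by Theorem \ref{thm:technical}. Hence $K'$ has period two or free period two. By the Fox--Milnor condition, an irreducible symmetric polynomial over $\Q$ or over $\F_2$ has multiplicities of the same parity in $\Delta_{K'}$ and in $\Delta_{K\#L}$.

If $K'$ has period two, then by \cite{Mur} the polynomial $\Delta_{K'}$ is congruent mod $2$, up to units, to a square times $1+t+\dots+t^{\lambda-1}$ for some odd $\lambda$. The polynomials $\Phi_3$ and $\Phi_9$ are irreducible mod $2$, and $\Delta_{K\#L}$ reduces to $\Phi_3^2\Phi_9$. Since $\Phi_9$ has odd multiplicity, $9$ divides $\lambda$. But then $\Phi_3$ has odd multiplicity as well, a contradiction.

If $K'$ has free period two, then by \cite{Har2} we have $\Delta_{K'}(t^2)\doteq\varphi(t)\varphi(-t)$ for an integer polynomial $\varphi$. The number $\omega$ is not a square in $k$, since a square root would have rational trace with square $7/2$. So $\Delta_C(t^2)$ is irreducible, and it divides $\varphi(t)\varphi(-t)$ an even number of times. But $\Delta_C$ has odd multiplicity in $\Delta_{K'}$.
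\end{proof}

\subsection{Final remarks}
The proof uses the mod $2$ homology of the concordance in an essential way, and it says nothing about rational concordance. Since the obstruction is topological, it also cannot decide whether every topologically slice invertible knot is smoothly concordant to a strongly invertible one. Finally, the classes in Theorem \ref{thm:cokernel} all contain invertible knots. We do not know whether every class in $\mathcal{C}^r$ does.

\end{document}
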